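\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\go}{\omega}
\newcommand{\gL}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceq}{\coloneqq}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Optimal moment conditions for the critical snake]{Optimal moment conditions for the recurrence and transience of the critical snake in random conductances}
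\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the random walk on $\Z^d$ indexed by a critical Bienaym\'e-Galton-Watson tree conditioned to survive, with finite offspring variance, among stationary random conductances. We find the exact moment conditions under which its critical dimension is four. For $d\geq5$ and $p,q\in(0,1]$, moments of order $p$ for the conductances and of order $q$ for their inverses force transience if and only if $d/p+2/q\leq 2(d-1)$. For $2\leq d\leq4$, a moment of order $p$ forces recurrence if and only if $p\geq(d-1)/3$. Among i.i.d.\ conductances, the process is transient if and only if $d\geq5$ and the moment of order $2/(d-2)$ is finite. The proofs combine a bound on the level sets of the Green's function, mass transport, and test functions for a semilinear equation.
\end{abstract}

\maketitle

\section{Introduction}
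The critical snake is the branching random walk whose genealogy is a critical Bienaym\'e-Galton-Watson (BGW) tree conditioned to be infinite. When its particles perform simple random walks on $\Z^d$, it is recurrent exactly when $d\leq4$, see~\cite{BC12,LGL16}. Legrand, Sabot and Schapira~\cite{LSS24} proved that this remains true among random conductances with sufficiently many moments, assuming also weak dependence in low dimension. Here we determine exactly which moments are needed, in every dimension and including the borderline cases.

\subsection{Statement of the results}
Let $(\mu_k)_{k\geq0}$ be an offspring distribution with mean one and $\mu_1<1$, and set $\sigma^2\ceq\sum_kk(k-1)\mu_k\in(0,+\infty]$. \emph{Kesten's tree}~\cite{Kes86} consists of an infinite line of descent, the \emph{spine}, and of a \emph{bush} attached to each spine vertex. The bushes are independent, and with probability $(k+1)\mu_{k+1}$ a bush is made of $k$ independent BGW trees, whose roots are children of the spine vertex. In particular the bushes are finite.

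\begin{definition}\label{def:env}
An \emph{environment} $\go$ gives a conductance $\go_e=\go_{x,y}=\go_{y,x}\in(0,+\infty)$ to each nearest-neighbour edge $e=\{x,y\}$ of $\Z^d$, and a \emph{trap} $\go_{x,x}\in[0,+\infty)$ to each site. We set $\pi(x)\ceq\go_{x,x}+\sum_{y\sim x}\go_{x,y}$. A \emph{conductance environment} is one in which all traps vanish.
\end{definition}

This covers both models of~\cite{LSS24}, as well as their combination. The \emph{critical snake} is obtained by placing the root of Kesten's tree at $0$, and letting each child of a particle located at $x$ move independently to $y$ with probability $\go_{x,y}/\pi(x)$. The positions $(X_n)_{n\geq0}$ of the spine form the usual random walk in $\go$. We write $\bbP$ for the law of $\go$, $\bP^\go_x$ for the quenched law of the snake or of the walk started from $x$, and $\bP\ceq\bbE\bP_0^\go$. The snake is \emph{recurrent} if $\bP$-a.s.\ every site is visited infinitely often, and \emph{transient} if $\bP$-a.s.\ every site is visited finitely often.

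\begin{assumption}[Stationarity]\label{as:stat}
The law $\bbP$ is invariant under the translations of $\Z^d$.
\end{assumption}

\begin{assumption}[Finite range]\label{as:range}
For some $R<+\infty$ and all $x$, the conductances of the edges containing $x$ are independent of those of the edges at distance at least $R$ from $x$.
\end{assumption}

For $p\in(0,+\infty]$, we write $\go\in L^p$ if $\go_e\in L^p(\bbP)$ for each edge $e$, and likewise for $\go^{-1}$. This puts no constraint on the traps. In a stationary conductance environment, $\go\in L^p$ is the same as $\pi(0)\in L^p$. The relevant condition in high dimension is
\begin{equation}\label{eq:cond}
\frac{d}{p\wedge1}+\frac{2}{q\wedge1}\,\leq\,2(d-1)\,.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{as:stat} holds.

$(i)$ Let $d\geq5$, $\sigma^2<+\infty$, and let $p,q\in(0,+\infty]$ satisfy~\eqref{eq:cond}. If $\pi(0)\in L^p$ and $\go^{-1}\in L^q$, then the snake is transient.

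$(ii)$ Let $d\leq4$. If $\go\in L^{(d-1)/3}$ (no condition when $d=1$), or if Assumption~\ref{as:range} holds, then the snake is recurrent.
\end{theorem}

Neither moment condition can be weakened.

\begin{theorem}\label{thm:sharp}
$(i)$ Let $d\geq5$, and suppose that $p,q\in(0,+\infty]$ do not satisfy~\eqref{eq:cond}. There is a stationary ergodic conductance environment with $\go\in L^p$ and $\go^{-1}\in L^q$ in which the snake is recurrent.

$(ii)$ Let $2\leq d\leq4$, $0<p<(d-1)/3$ and $\sigma^2<+\infty$. There is a stationary ergodic conductance environment with $\go\geq1$ and $\go\in L^p$ in which the snake is transient.
\end{theorem}

\begin{remark}
$(i)$ In~\cite[Theorem~1.5]{LSS24}, transience is proved for $1/p+1/q<2/d$, which requires $p,q>d/2$. By contrast, \eqref{eq:cond} holds for $p=q=1$ in every dimension $d\geq5$. It reads $q\geq2/(d-2)$ when $p\geq1$, and $p\geq d/(2d-4)$ when $q\geq1$.

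$(ii)$ In the same theorem, recurrence is proved under Assumption~\ref{as:range} together with $\go,\go^{-1}\in L^p$ for a large unspecified $p$, and it is conjectured afterwards that $p=1$ is enough. Theorem~\ref{thm:main}.$(ii)$ confirms this, with no assumption on $\go^{-1}$ or on the dependence. It also removes all conditions on the traps from~\cite[Theorem~1.7.$(ii)$]{LSS24}.

$(iii)$ The third moment of $\mu$ assumed in~\cite{LSS24} is not needed, and recurrence requires no moment of $\mu$ beyond the mean. Some condition on $\mu$ is necessary for transience, since stable offspring laws raise the critical dimension~\cite{Aur26}.
\end{remark}

For independent conductances we obtain a necessary and sufficient condition, in which small conductances play no role.

\begin{theorem}\label{thm:iid}
Let $\go$ be an i.i.d.\ conductance environment, and $\sigma^2<+\infty$. If $d\geq5$ and $\go\in L^{2/(d-2)}$, then the snake is transient. In all other cases it is recurrent.
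\end{theorem}

Our last statement concerns the condition
\begin{equation}\label{eq:series}
\sum_{n\geq1}n\,\bP^\go_0(X_n=0)\,<\,+\infty\,,
\end{equation}
which is invariant under shifts of $\go$, and so has probability $0$ or $1$ when $\bbP$ is ergodic.

\begin{theorem}\label{thm:series}
Let $\bbP$ be stationary and ergodic, with $\bbE\pi(0)<+\infty$, and let $\sigma^2<+\infty$. The snake is transient if~\eqref{eq:series} holds $\bbP$-a.s., and recurrent otherwise.
\end{theorem}

\subsection{Some comments and open questions}
\emph{Decay of the heat kernel.} Three questions on~\eqref{eq:series} are asked in~\cite[Section~1.2]{LSS24}, where it is shown to imply transience when $\sigma^2<+\infty$. We can answer all three.
\begin{enumerate}
\item Can~\eqref{eq:series} hold in dimension $3$ or $4$? It can, and even in dimension $2$: it holds in the environments built for Theorem~\ref{thm:sharp}.$(ii)$. It cannot if $\go\in L^{(d-1)/3}$.
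\item Does it always hold for $d\geq5$? It does under the conditions of Theorem~\ref{thm:main}.$(i)$, see Proposition~\ref{prop:l2}. By Theorem~\ref{thm:sharp}.$(i)$, it fails for some bounded ergodic conductances.
\item Does its failure imply recurrence? It does if $\bbE\pi(0)<+\infty$, by Theorem~\ref{thm:series}. In general it does not, even for i.i.d.\ conductances, see Remark~\ref{rem:Q3}.
\end{enumerate}

\emph{The critical line.} Here is an informal reading of~\eqref{eq:cond} for $p,q\leq1$. The moment conditions allow a box of side $L$ to have mass $\pi$ of order $L^{d/p}$, and to be enclosed by edges of conductance $L^{-1/q}$, so that its capacity is $L^{d-1-1/q}$. Such a box sends particles back to the origin when its mass exceeds the square of its capacity, which happens exactly when~\eqref{eq:cond} fails.

\emph{Methods and earlier work.} The proofs in~\cite{LSS24} use the pointwise Green's function estimates of~\cite{AH21}. The regularity theory behind such estimates requires high moments, even in its refined form~\cite{BS20}, where $1/p+1/q<2/(d-1)$. We avoid pointwise estimates, except in the i.i.d.\ case. For transience we bound the number of \emph{good} sites in a level set of $g(x,\cdot)$, uniformly in the pole $x$, and then exchange the two variables of $g$. This use of symmetry and stationarity goes back to Delmotte and Deuschel~\cite{DD05}. The level set bound is modelled on Hedberg's proof of the Sobolev inequality~\cite{Hed72}; see~\cite{MO16} for related anchored inequalities.

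For recurrence we use the equation solved by the hitting probability of a finite branching random walk. Its interpretation through a killed walk is due to Zhu~\cite{Zhu16}. Testing it against functions with small Laplacian is classical for removable singularities and superprocesses~\cite{BP84,Dyn91}; see also the notion of biparabolicity in~\cite{FG19}. The exponent $d-1$ comes from working on spheres, as in~\cite{BS20}, and the passage time used under Assumption~\ref{as:range} is a variant of the one in~\cite{BD10}. Our examples are in the tradition of the multiscale and tree-like environments of~\cite{BBT16} and~\cite[Remark~6.6]{BD10}.

\emph{What is left open.} The environments of Theorem~\ref{thm:sharp} have long-range dependence, and Theorem~\ref{thm:iid} shows that independence changes the thresholds. We do not know how they vary with the rate of mixing. We also do not treat transience when $\sigma^2=+\infty$.

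\subsubsection*{Outline of the paper} Section~\ref{sec:criteria} gives criteria for recurrence and transience in a fixed environment, and Section~\ref{sec:green} contains the Green's function estimates. Theorems~\ref{thm:main}, \ref{thm:iid} and~\ref{thm:series} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\subsubsection*{Notation} The constants $c,C\in(0,+\infty)$ may vary from line to line, and $C_K$ may also depend on $K$. We write $t^-\ceq\max(-t,0)$ and $\langle x\rangle\ceq1\vee|x|$.

\section{Criteria in a fixed environment}\label{sec:criteria}

\subsection{Preliminaries}
Let $Pf(x)\ceq\bE^\go_xf(X_1)$ and $\Delta\ceq P-I$. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and the norm of $\ell^2(\pi)$, on which $-\Delta$ is bounded, self-adjoint and non-negative. With the edges oriented arbitrarily, let $\cE(f,f')\ceq\sum_e\go_e\nabla_ef\,\nabla_ef'$ and $\cE(f)\ceq\cE(f,f)$. One has $\cE(f,f')=\langle-\Delta f,f'\rangle$ if $f'$ has finite support, or if $f,f'\in\ell^2(\pi)$. The Green's function is
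\[
g(x,y)\,\ceq\,\frac1{\pi(y)}\sum_{n\geq0}\bP^\go_x(X_n=y)\,.
\]
It is symmetric. When it is finite, $g(x,y)/g(y,y)$ is the probability of hitting $y$ from $x$, and $1/g(x,x)\leq\cE(f)$ for any finitely supported $f$ with $f(x)=1$; see~\cite[Chapter~2]{LP16}. Moreover,
\begin{equation}\label{eq:l2}
\bE^\go_0\sum_{n\geq0}g(0,X_n)\,=\,\|g(0,\cdot)\|^2\,=\,\frac1{\pi(0)}\sum_{n\geq0}(n+1)\bP^\go_0(X_n=0)\,,
\end{equation}
so~\eqref{eq:series} means that $g(0,\cdot)\in\ell^2(\pi)$.

For a finite set $\gL$, let $g^\gL$ be the Green's function of the walk killed outside $\gL$. It increases to $g$ with $\gL$. For $x\in\gL$ and $f$ vanishing outside $\gL$, one has $\cE(g^\gL(x,\cdot),f)=f(x)$. Hence, for $h>0$,
\begin{equation}\label{eq:trunc}
\cE\big(g^\gL(x,\cdot)\big)=g^\gL(x,x)\,,\qquad \cE\big(g^\gL(x,\cdot)\wedge h\big)\leq h\,.
\end{equation}

Under Assumption~\ref{as:stat} we have the \emph{mass transport} identity $\bbE\sum_xF(0,x)=\bbE\sum_xF(x,0)$, valid for any $F\geq0$ that depends on $\go$ in a translation covariant way.

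Under the same assumption, it is enough to count the visits to $0$. Indeed, if these are a.s.\ infinite (resp.\ finite) in number, then the same holds for the visits to $x$ of the snake started from $x$. The spine of the latter reaches $0$ with positive probability. From then on it generates a snake started from $0$, and only finitely many particles have been left behind.

\subsection{The flux at infinity}
Let $u(x)$ be the probability that the walk indexed by an unconditioned BGW tree, started from $x$, visits $0$, and let $w\ceq Pu>0$. Define
\[
\psi(t)\,\ceq\,\sum_{k\geq2}\mu_k\big((1-t)^k-1+kt\big)\,,\qquad t\in[0,1]\,.
\]
This function is convex, with $\psi(0)=\psi'(0)=0$, $\psi(1)=\mu_0<1$, $\psi''\leq\sigma^2$ and $\psi(t)\geq t^2\sum_{k\geq2}\mu_k$. Conditioning on the first generation gives $u=w-\psi(w)$ away from $0$. Since $u(0)=1$, we get
\begin{equation}\label{eq:pde}
-\pi\Delta u\,=\,a\ind_{\{0\}}-\nu\,,\qquad a\ceq\pi(0)(1-w(0))\,,\quad\nu(x)\ceq\pi(x)\psi(w(x))\ind_{\{x\neq0\}}\,.
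\end{equation}
We call $\Phi\ceq a-\sum_x\nu(x)$ the \emph{flux} of $u$ at infinity.

\begin{lemma}\label{lem:flux}
$(i)$ One has $\Phi\geq0$ and $u\in\ell^2(\pi)$. If the walk is recurrent, then $\Phi=0$.

$(ii)$ If $\Phi=0$, then the snake visits $0$ infinitely often, $\bP^\go_0$-a.s.

$(iii)$ If $\sigma^2<+\infty$ and $\sum_ng(0,X_n)<+\infty$ $\bP_0^\go$-a.s., then the snake visits $0$ finitely often, $\bP^\go_0$-a.s. This applies in particular under~\eqref{eq:series}.
\end{lemma}

\begin{proof}
$(i)$. Let $T$ and $T^+$ be the first times $n\geq0$ and $n\geq1$ at which $X_n=0$. By criticality, the expected number of particles that sit at $0$ and have no strict ancestor there is $\bP^\go_x(T<+\infty)$. Thus
\begin{equation}\label{eq:ubound}
u(x)\,\leq\,\bP^\go_x(T<+\infty)\,\leq\,\pi(0)g(x,0)\,.
\end{equation}
Set $k\ceq\psi(w)/w$. By convexity, $k\leq\mu_0$ and $k\leq\psi'(w)$. Iterate the identity $u=(1-k)Pu$ up to time $T\wedge n$. By~\eqref{eq:ubound}, the event $\{T>n\}$ contributes at most $\bP^\go_x(n<T<+\infty)$, which tends to $0$. Applying $P$ to the limit, we obtain
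\[
w(x)\,=\,\bE^\go_x\Big[\prod_{1\leq i<T^+}(1-k(X_i))\,;\,T^+<+\infty\Big]\,.
\]
Start the walk from $0$, and kill it with probability $k(X_n)$ at each time $1\leq n<T^+$. Then $w(0)$ is the probability that it returns to $0$ alive. For $x\neq0$, reversing paths gives
\[
\pi(x)w(x)\,=\,\pi(0)\,\bE^\go_0\sum_{1\leq n<T^+}\ind_{\{X_n=x\}}\prod_{1\leq i<n}(1-k(X_i))\,,
\]
so $\nu(x)/\pi(0)$ is the probability that it is killed at $x$. Consequently,
\begin{equation}\label{eq:fluxformula}
\Phi\,=\,\pi(0)\,\bE^\go_0\Big[\prod_{n\geq1}(1-k(X_n))\,;\,T^+=+\infty\Big]\,.
\end{equation}
In particular $\nu$ is summable. Away from $0$ we have $\pi u^2\leq\pi w^2\leq C\nu$, and $(i)$ follows.

$(ii)$. Given the spine, the bushes visit $0$ independently, the $n$-th one with probability
\[
1-\sum_{j\geq0}(j+1)\mu_{j+1}(1-w(X_n))^j\,=\,\psi'(w(X_n))\,\geq\,k(X_n)\,.
\]
If $\Phi=0$, then by~\eqref{eq:fluxformula} and $k\leq\mu_0<1$, one has $\sum_nk(X_n)=+\infty$ a.s.\ on $\{T^+=+\infty\}$. By the Markov property at the successive visits to $0$, a.s.\ either the spine visits $0$ infinitely often or this sum is infinite. We conclude with the Borel-Cantelli lemma.

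$(iii)$. By~\eqref{eq:ubound}, $\psi'(w)\leq\sigma^2w\leq\sigma^2\pi(0)g(\cdot,0)$. So only finitely many bushes visit $0$, and each of them is finite. The spine also visits $0$ finitely often. The last claim follows from~\eqref{eq:l2}.
\end{proof}

We have two ways of showing that the flux vanishes.

\begin{lemma}\label{lem:test}
Suppose that there are finitely supported functions $\eta_j:\Z^d\to[0,1]$ such that $\eta_j(0)\to1$ and $\|(\Delta\eta_j)^-\|\to0$. Then $\Phi=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:pde}, and since $u\geq0$,
\[
\Phi-a(1-\eta_j(0))\,\leq\,\langle-\Delta u,\eta_j\rangle\,=\,\langle u,-\Delta\eta_j\rangle\,\leq\,\|u\|\,\|(\Delta\eta_j)^-\|\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cutsets}
Let $\rho:\Z^d\to\{0,1,\ldots\}$ have finite level sets, with $\rho(0)=0$ and $|\nabla_e\rho|\leq1$ for all $e$. Let $\Pi_n$ be the set of edges between $\{\rho=n\}$ and $\{\rho=n+1\}$, and $S_n\ceq\sum_{e\in\Pi_n}\go_e$. If $\sum_nn^2/S_n=+\infty$, then $\Phi=0$.
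\end{lemma}

\begin{proof}
Let $\xi\ceq\min(\rho,\max(2N-\rho,0))$, and denote by a bar the average over the two ends of an edge. Since $\xi(0)=0$ and $\Delta u\geq0$ away from $0$, we have $\cE(u,\xi^2u)\leq0$. Now $\nabla(\xi^2u)=\overline{\xi^2}\,\nabla u+2\bar\xi\bar u\nabla\xi$, with $|\nabla\xi|\leq1$ and $\bar\xi^2\leq\overline{\xi^2}$. The Cauchy-Schwarz inequality therefore yields
\[
\sum_e\go_e\overline{\xi^2}\,(\nabla_eu)^2\,\leq\,4\sum_e\go_e\bar u^2\,\leq\,2\|u\|^2\,.
\]
Letting $N\to+\infty$, we get $\sum_nn^2D_n\leq2\|u\|^2$, where $D_n\ceq\sum_{e\in\Pi_n}\go_e(\nabla_eu)^2$. On the other hand, summing~\eqref{eq:pde} over $\{\rho\leq n\}$ gives $\Phi\leq\sum_{e\in\Pi_n}\go_e|\nabla_eu|\leq(S_nD_n)^{1/2}$. Hence $\Phi^2\sum_nn^2/S_n\leq2\|u\|^2<+\infty$.
\end{proof}

\section{Green's function estimates}\label{sec:green}
The aim of this section is the following result.

\begin{proposition}\label{prop:l2}
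Let $d\geq5$, and let $p,q\in(0,1]$ satisfy~\eqref{eq:cond}. Suppose that Assumption~\ref{as:stat} holds, that $\pi(0)\in L^p$ and that $\go^{-1}\in L^q$. Then $g(0,\cdot)\in\ell^2(\pi)$, $\bbP$-a.s.
\end{proposition}

We work under these assumptions throughout the section, and we set
\[
s\,\ceq\,d-1-1/q\,.
\]
Condition~\eqref{eq:cond} says that $d/(2s)\leq p$ with $s>0$. In particular $d/2\leq s\leq d-2$.

\subsection{A pointwise inequality}
For $j\geq0$, let $B_j(y)\ceq\{x:|x-y|_\infty<2^j\}$. Let $E_j(y)$ be the set of edges with both ends in $B_{j+1}(y)$, and let $\cE_j(f;y)\ceq\sum_{e\in E_j(y)}\go_e(\nabla_ef)^2$.

Choose $Z\in B_j(y)$ and $Z'\in B_{j+1}(y)$ uniformly and independently, and join them by the path $\gamma$ that adjusts the coordinates one after the other. Denote by $\mathsf P$ the law of this choice. Prescribing an edge of $\gamma$ fixes $d-1$ of the coordinates of $(Z,Z')$, so
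\begin{equation}\label{eq:edgeprob}
\mathsf P(e\in\gamma)\,\leq\,2^{-j(d-1)}\ind_{\{e\in E_j(y)\}}\,.
\end{equation}
We measure the resistance at scale $2^j$ around $y$ by the quantile
\[
\eps_j(y)\,\ceq\,\inf\Big\{t\geq0\,:\,\mathsf P\Big(\sum_{e\in\gamma}\go_e^{-1}>t\,2^{j/q}\Big)\leq\frac1{10}\Big\}\,.
\]

\begin{lemma}\label{lem:pointwise}
For every finitely supported $f$ and every $y\in\Z^d$,
\[
|f(y)|\,\leq\,\sum_{j\geq0}\big(10\,\eps_j(y)\,2^{-js}\,\cE_j(f;y)\big)^{1/2}\,.
\]
\end{lemma}

\begin{proof}
Let $m_j$ be a median of $f$ on $B_j(y)$. Then $m_0=f(y)$, and $m_j=0$ for large $j$. With $\mathsf P$-probability at least $1/4$, one has $|f(Z)-f(Z')|\geq|m_j-m_{j+1}|$. By the definition of $\eps_j$, and by~\eqref{eq:edgeprob} with Markov's inequality, each of the bounds
\[
\sum_{e\in\gamma}\go_e^{-1}\leq\eps_j(y)2^{j/q}\,,\qquad\sum_{e\in\gamma}\go_e(\nabla_ef)^2\leq10\cdot2^{-j(d-1)}\cE_j(f;y)
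\]
fails with probability at most $1/10$. So some path has all three properties. The Cauchy-Schwarz inequality along this path gives $|m_j-m_{j+1}|^2\leq10\,\eps_j(y)2^{-js}\cE_j(f;y)$, and we sum over $j$.
\end{proof}

For $k\geq0$, define
\[
\beta_k(y)\,\ceq\,\sup_{j\geq0}2^{-|j-k|/2}\eps_j(y)\,.
\]

\begin{lemma}\label{lem:eps}
$(i)$ $\bbP$-a.s., $\sup_j\eps_j(0)<+\infty$ and $g(0,0)<+\infty$.

$(ii)$ If $q<1$, then $\sum_k\bbE[\beta_k(0)\wedge K]<+\infty$ for every $K>0$.
\end{lemma}

\begin{proof}
If $\eps_j(0)>t>0$, then by~\eqref{eq:edgeprob},
\begin{equation}\label{eq:epstail}
\frac1{10}\,<\,\mathsf E\Big[1\wedge\sum_{e\in\gamma}\frac1{t2^{j/q}\go_e}\Big]\,\leq\,2^{-j(d-1)}\sum_{e\in E_j(0)}1\wedge\frac1{t2^{j/q}\go_e}\,.
\end{equation}
Since $1\wedge v\leq v^q$, this shows that $\eps_j(0)^q\leq10\cdot2^{-jd}\sum_{e\in E_j(0)}\go_e^{-q}$, which is a.s.\ bounded in $j$ by the spatial ergodic theorem. Applying Lemma~\ref{lem:pointwise} to $g^\gL(0,\cdot)$ and using~\eqref{eq:trunc}, we then get $g^\gL(0,0)\leq C\sup_j\eps_j(0)$. This proves $(i)$.

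For $q<1$ and $v>0$, summing two geometric series gives $\sum_{j\geq0}2^j(1\wedge v2^{-j/q})\leq Cv^q$. Hence~\eqref{eq:epstail} and Markov's inequality yield
\[
\sum_j\bbP(\eps_j(0)>t)\,\leq\,C\sum_{e\ni0}\bbE\sum_j2^j\Big(1\wedge\frac1{t2^{j/q}\go_e}\Big)\,\leq\,Ct^{-q}\,.
\]
It follows that $\sum_k\bbP(\beta_k(0)>t)\leq\sum_{m\in\Z}\sum_j\bbP(\eps_j(0)>2^{|m|/2}t)\leq Ct^{-q}$. This is integrable over $t\in(0,K)$, which proves $(ii)$.
\end{proof}

\subsection{Level sets}
The next bound is deterministic, and it makes no assumption on the environment near the pole $x$.

\begin{lemma}\label{lem:count}
For all $x\in\Z^d$, $k\geq0$ and $0<\beta\leq K$,
\[
\#\big\{y\,:\,\beta_k(y)\leq\beta,\ g(x,y)>2^{-ks}\big\}\,\leq\,C_K\,\beta\,2^{kd}\,.
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $g^\gL$ in place of $g$. Let $h\ceq2^{-ks}$ and $f\ceq g^\gL(x,\cdot)\wedge h$, so that $\cE(f)\leq h$. For $y$ in the set under consideration, Lemma~\ref{lem:pointwise} gives
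\[
h\,\leq\,\sum_{j\geq0}\big(10\,\beta\,2^{|j-k|/2}\,2^{-js}\,\cE_j(f;y)\big)^{1/2}\,.
\]
For $j>k$, the $j$-th term is at most $h\,(10K2^{-(j-k)(s-1/2)})^{1/2}$. So there is $J=J(K)$ such that the terms $j>k+J$ add up to at most $h/2$. Applying the Cauchy-Schwarz inequality to the other terms, we find
\[
h^2\,\leq\,C\beta\sum_{j\leq k+J}2^{|j-k|}\,2^{-js}\,\cE_j(f;y)\,.
\]
Now sum over $y$, and use $\sum_y\cE_j(f;y)\leq C2^{jd}h$. Since $d-s\geq2$, the number of such $y$ is at most
\[
C\beta h^{-1}\sum_{j\leq k+J}2^{|j-k|}2^{j(d-s)}\,\leq\,C_K\beta h^{-1}2^{k(d-s)}\,=\,C_K\beta2^{kd}\,.\qedhere
\]
\end{proof}

\subsection{Square summability}
Let $A\ceq\{y:\sup_j\eps_j(y)\leq K\}$ be the set of \emph{good} sites. On $A$ we have $\beta_k\leq K$ for all $k$. By Lemma~\ref{lem:eps}.$(i)$, $\bbP(0\in A)\to1$ as $K\to+\infty$.

\begin{proof}[Proof of Proposition~\ref{prop:l2}]
\emph{The case $s>d/2$.} By Lemma~\ref{lem:count}, $\#\{y\in A:g(0,y)>h\}\leq C_Kh^{-d/s}$ for $0<h\leq1$. Thus for $M\geq1$,
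\[
\sum_{y\in A}1\wedge\big(Mg(0,y)^2\big)\,\leq\,C_K\int_0^1(M/t)^{d/(2s)}\,\dd t\,\leq\,C_KM^{p}\,,
\]
because $d/(2s)<1$ and $d/(2s)\leq p$. By mass transport and the symmetry of $g$,
\begin{align*}
\bbE\Big[\ind_{\{0\in A\}}\sum_x1\wedge\big(\pi(x)g(0,x)^2\big)\Big]\,&=\,\bbE\sum_{y\in A}1\wedge\big(\pi(0)g(0,y)^2\big)\\
&\leq\,C_K\,\bbE\big[(1\vee\pi(0))^p\big]\,<\,+\infty\,.
\end{align*}
So $g(0,\cdot)\in\ell^2(\pi)$ a.s.\ on $\{0\in A\}$, and we let $K\to+\infty$.
\smallskip

\noindent\emph{The case $s=d/2$.} Here $p=1$ and $q=2/(d-2)<1$. We first show that
\begin{equation}\label{eq:unweighted}
\sum_xg(0,x)^2\,<\,+\infty\qquad\bbP\text{-a.s.}
\end{equation}
Let $N_k\ceq\#\{x:g(0,x)>2^{-ks}\}$. Split this set according to whether $\beta_k(x)\leq\beta_k(0)$ or not, and apply mass transport to the second part. This gives
\begin{align*}
\bbE[\ind_{\{0\in A\}}N_k]\,\leq\,&\ \bbE\big[\ind_{\{0\in A\}}\#\{x:\beta_k(x)\leq\beta_k(0),\ g(0,x)>2^{-ks}\}\big]\\
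&+\bbE\,\#\{y\in A:\beta_k(y)\leq\beta_k(0),\ g(0,y)>2^{-ks}\}\,.
\end{align*}
In both terms, the sites that are counted satisfy $\beta_k\leq\beta_k(0)\wedge K$. By Lemma~\ref{lem:count}, the right-hand side is at most $C_K2^{kd}\,\bbE[\beta_k(0)\wedge K]$. As $2s=d$, Lemma~\ref{lem:eps}.$(ii)$ shows that $\sum_k2^{-2ks}N_k<+\infty$ a.s.\ on $\{0\in A\}$. Since $g(0,\cdot)\leq g(0,0)<+\infty$ and $K$ is arbitrary, this proves~\eqref{eq:unweighted}.

We now insert the weight $\pi$, using the maximum principle. Let $A'\ceq\{y:\sum_zg(y,z)^2\leq K\}$, and let $H$ be the hitting time of $A'$. For $y\in A'$ and any $x$, one has $g(x,y)=\bE^\go_x[g(X_H,y);H<+\infty]$. By Jensen's inequality, $\sum_{y\in A'}g(x,y)^2\leq K$ for \emph{every} $x\in\Z^d$. Hence
\[
\bbE\big[\ind_{\{0\in A'\}}\|g(0,\cdot)\|^2\big]\,=\,\bbE\Big[\pi(0)\sum_{y\in A'}g(0,y)^2\Big]\,\leq\,K\,\bbE\pi(0)\,<\,+\infty\,.
\]
By~\eqref{eq:unweighted}, $\bbP(0\in A')\to1$ as $K\to+\infty$, and the proof is complete.
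\end{proof}

\section{Recurrence and transience of the critical snake}\label{sec:proofs}

\subsection{Stationary environments}

\begin{proof}[Proof of Theorem~\ref{thm:main}.$(i)$]
Apply Proposition~\ref{prop:l2} with the exponents $p\wedge1$ and $q\wedge1$, and then Lemma~\ref{lem:flux}.$(iii)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.$(ii)$]
By Lemma~\ref{lem:flux}.$(ii)$, it suffices to check the condition of Lemma~\ref{lem:cutsets}.

Under the moment assumption, take $\rho(x)=|x|_\infty$. For $2\leq d\leq4$, the exponent $p\ceq(d-1)/3$ is at most one, so $\bbE S_n^p\leq\sum_{e\in\Pi_n}\bbE\go_e^p\leq Cn^{3p}$ for $n\geq1$. Thus the family $(S_n/n^3)_{n\geq1}$ is tight. For $d=1$ this holds by stationarity. On the event $\{\sum_nn^2/S_n<+\infty\}$, one has for every $K$,
\[
\frac1{\log N}\sum_{n=1}^N\frac1n\ind_{\{S_n>Kn^3\}}\,\longrightarrow\,1\,.
\]
By Fatou's lemma, this event has probability at most $\sup_n\bbP(S_n>Kn^3)$, which tends to $0$ as $K\to+\infty$.

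Under Assumption~\ref{as:range}, let $\rho(x)$ be the minimal number of edges with $\go_e\leq K$ on a path from $0$ to $x$. Any set of at least $n/2$ edges contains $cn$ edges at mutual distance at least $R$, and their conductances are independent. So the probability that some self-avoiding path of length $n$ from $0$ has at least $n/2$ edges with $\go_e>K$ is at most $(4d)^n\max_e\bbP(\go_e>K)^{cn}$. Fix $K$ so that this is summable. Then a.s.\ $\rho(x)\geq|x|/2$ for all large $|x|$. The edges of $\Pi_n$ satisfy $\go_e\leq K$, so $\sum_{n\leq2N}S_n\leq CN^d$ for large $N$. By the Cauchy-Schwarz inequality, $\sum_{N<n\leq2N}n^2/S_n\geq cN^{4-d}\geq c$, and the series diverges.
\end{proof}

\subsection{The heat kernel criterion}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
In view of Lemma~\ref{lem:flux}, we assume that $\bbP(\Phi>0)>0$, and we have to show that $\|g(0,\cdot)\|<+\infty$ with positive probability.

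Let $u_x,\nu_x,\Phi_x$ be the objects of Section~\ref{sec:criteria} with $x$ in place of $0$. For $\lambda>0$, let $g_\lambda(x,y)\ceq\pi(y)^{-1}\sum_n(1+\lambda)^{-n-1}\bP^\go_x(X_n=y)$ be the kernel of $(\lambda-\Delta)^{-1}$. It is symmetric, it increases to $g$ as $\lambda\downarrow0$, and
\begin{equation}\label{eq:resolvent}
\cE(g_\lambda(x,\cdot))+\lambda\|g_\lambda(x,\cdot)\|^2\,=\,g_\lambda(x,x)\,\leq\,g(x,x)\,.
\end{equation}
Applying $(\lambda-\Delta)^{-1}$ to~\eqref{eq:pde}, we obtain
\begin{equation}\label{eq:deconv}
\Phi_x\,g_\lambda(x,\cdot)\,=\,(\lambda-\Delta)^{-1}(-\Delta u_x)+\sum_y\nu_x(y)\big(g_\lambda(y,\cdot)-g_\lambda(x,\cdot)\big)\,.
\end{equation}
By the spectral theorem, the first term on the right has norm at most $\|u_x\|$.

Let $B$ be the set of sites $x$ such that
\[
\Phi_x\geq\frac1K\,,\qquad\|u_x\|\leq K\,,\qquad g(x,x)\leq K\,,\qquad\sum_{|y-x|>R}\nu_x(y)\leq\frac1{4K}\,.
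\]
By Lemma~\ref{lem:flux}.$(i)$, we can choose $K$ and then $R$ so that $\bbP(0\in B)>0$. Mass transport and~\eqref{eq:resolvent} give
\[
\bbE\sum_{y\sim0}\go_{0,y}\big\|\ind_B\big(g_\lambda(y,\cdot)-g_\lambda(0,\cdot)\big)\big\|^2=2\,\bbE\big[\ind_{\{0\in B\}}\pi(0)\cE(g_\lambda(0,\cdot))\big]\leq2K\,\bbE\pi(0)\,.
\]
Define
\[
D_\lambda(x)\,\ceq\sum_{|y-x|\leq R}\nu_x(y)\,\big\|\ind_B\big(g_\lambda(y,\cdot)-g_\lambda(x,\cdot)\big)\big\|\,.
\]
By the previous bound, stationarity, and the triangle inequality along paths, the family $(D_\lambda(0))_{\lambda>0}$ is tight. So there are $K',c>0$ such that the set $A_\lambda\ceq\{x\in B:D_\lambda(x)\leq K'\}$ satisfies $\bbP(0\in A_\lambda)\geq c$ for all $\lambda$.

Let $N(y)\ceq\|\ind_{A_\lambda}g_\lambda(y,\cdot)\|$, and let $N^*$ be the supremum of $N$ over $A_\lambda$ (zero if this set is empty). It is finite by~\eqref{eq:resolvent}. Stopping the walk when it hits $A_\lambda$, as at the end of Section~\ref{sec:green}, shows that $N\leq N^*$ on all of $\Z^d$. For $x\in A_\lambda$, we deduce from~\eqref{eq:deconv} that
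\[
\frac{N(x)}K\,\leq\,K+K'+\frac{2N^*}{4K}\,.
\]
Therefore $N^*\leq2K(K+K')$. One more mass transport gives
\[
\bbE\big[\ind_{\{0\in A_\lambda\}}\pi(0)\|g_\lambda(0,\cdot)\|^2\big]\,=\,\bbE\big[\pi(0)N(0)^2\big]\,\leq\,C\,,
\]
uniformly in $\lambda$. Since $\bbP(0\in A_\lambda)\geq c$, the variable $\|g_\lambda(0,\cdot)\|$ cannot tend to infinity a.s.\ as $\lambda\downarrow0$.
\end{proof}

\subsection{Independent conductances}
For $d\leq4$, Theorem~\ref{thm:iid} is contained in Theorem~\ref{thm:main}.$(ii)$, so we assume $d\geq5$. Let $(Y_t)_{t\geq0}$ be the \emph{variable speed} walk, which jumps from $x$ to $y$ at rate $\go_{x,y}$. Its jump chain is $(X_n)$. We use the following consequences of the invariance principle and of the Green's function bounds of Andres, Barlow, Deuschel and Hambly~\cite[Theorems~1.1 and~1.2]{ABDH13}, which require no moment assumption.

\begin{theorem}[From~\cite{ABDH13}]\label{thm:ABDH}
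Let $d\geq3$, and let the conductances be i.i.d.\ in $(0,+\infty)$. Then $Y$ does not explode, and $(Y_n/\sqrt n)_{n\geq1}$ is tight under $\bP$. Moreover, for $\bbP$-a.e.\ $\go$ there is $C_\go<+\infty$ such that
\[
C_\go^{-1}\langle x\rangle^{2-d}\,\leq\,g(0,x)\,\leq\,C_\go\langle x\rangle^{2-d}\,,\qquad x\in\Z^d\,.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:iid}, transience]
Assume $\go\in L^{2/(d-2)}$, and let $V\ceq\{x:\pi(x)>\langle x\rangle^{d-2}\}$. Fix $K$ with $\bbP(\go_e>K)<1/(2d)$. Let $U_x$ consist of $x$ and of the clusters of its neighbours for the edges that have $\go_e>K$ and do not contain $x$. Then $\#U_x$ is integrable and independent of $\pi(x)$. Moreover $1/g(x,x)\leq\cE(\ind_{U_x})\leq2dK\,\#U_x$. Hence
\[
\bbE\sum_{x\in V}\frac{\langle x\rangle^{2-d}}{g(x,x)}\,\leq\,C\,\bbE\sum_x\langle x\rangle^{2-d}\ind_{\{\langle x\rangle^{d-2}<\pi(0)\}}\,\leq\,C\,\bbE\big[\pi(0)^{2/(d-2)}\big]\,.
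\]
By Theorem~\ref{thm:ABDH}, $\sum_{x\in V}g(0,x)/g(x,x)<+\infty$ a.s. So the walk hits finitely many sites of $V$, and being transient, it spends a finite time in $V$. Next,
\[
\bbE\sum_{x\notin V}\pi(x)\langle x\rangle^{4-2d}\,=\,\bbE\Big[\pi(0)\sum_x\langle x\rangle^{4-2d}\ind_{\{\langle x\rangle^{d-2}\geq\pi(0)\}}\Big]\,\leq\,C\,\bbE\big[\pi(0)^{2/(d-2)}\big]\,.
\]
Thus $\bE_0^\go\sum_ng(0,X_n)\ind_{\{X_n\notin V\}}=\sum_{x\notin V}\pi(x)g(0,x)^2$ is a.s.\ finite. Altogether $\sum_ng(0,X_n)<+\infty$ a.s., and Lemma~\ref{lem:flux}.$(iii)$ applies.
\end{proof}

Recurrence rests on the next lemma, whose proof is given afterwards.

\begin{lemma}\label{lem:deep}
If $\go\notin L^{2/(d-2)}$, then $\sup_n\pi(X_n)\,g(0,X_n)\,g(X_n,X_n)=+\infty$, $\bP$-a.s.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:iid}, recurrence]
Fix a typical $\go$ and $j\geq1$. By Lemma~\ref{lem:deep} and monotone convergence, there are finite sets $V\subset\gL$ with the following two properties. First, $\pi(x)g^\gL(0,x)g^\gL(x,x)>j$ for all $x\in V$. Second, the probability $\eta_j(y)$ of hitting $V$ before leaving $\gL$, starting from $y$, satisfies $\eta_j(0)\geq1-1/j$.

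We have $\eta_j=\sum_{x\in V}m(x)g^\gL(\cdot,x)$, where $m\ceq-\pi\Delta\eta_j\geq0$ on $V$. In particular $m(x)g^\gL(x,x)\leq1$. Outside $V$ we have $\Delta\eta_j\geq0$. Therefore
\[
\|(\Delta\eta_j)^-\|^2\,=\,\sum_{x\in V}\frac{m(x)^2}{\pi(x)}\,\leq\,\frac1j\sum_{x\in V}m(x)g^\gL(0,x)\,\leq\,\frac1j\,.
\]
We conclude with Lemmas~\ref{lem:test} and~\ref{lem:flux}.$(ii)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deep}]
Call $x$ \emph{$K$-tame} if $\pi(y)\leq K$ whenever $|y-x|\leq1$. For an integer $n$, let $G_n$ be the event that $Y_n$ is $K$-tame and that $Y_m\neq Y_n$ for all integers $m>n$. The transition kernel of $Y$ is symmetric and stochastic. Hence the environment seen from $Y_n$ and the subsequent increments of $Y$ form a stationary sequence under $\bP$; let $\mathcal I$ be its invariant $\sigma$-field. By Birkhoff's theorem, the set $\{n:G_n\text{ holds}\}$ has density $\theta_K\ceq\bP(G_0\,|\,\mathcal I)$. By transience, a.s.\ some $G_n$ holds for some $K$. So a.s.\ $\theta_K>0$ for some integer $K$.

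Fix $\lambda>0$, let $t(r)\ceq\bbP(\go_e>\lambda r^{d-2})$, and let $\Sigma_K$ be the sum of $t(|x|+1)$ over the $K$-tame sites $x$ that the walk visits. We claim that
\begin{equation}\label{eq:Sigma}
\Sigma_K=+\infty\qquad\text{a.s.\ on }\{\theta_K>0\}\,.
\end{equation}
For $M>0$, the sequence $a_n\ceq t(M\sqrt n)$ is non-increasing, and $\sum_na_n=+\infty$ because $\go\notin L^{2/(d-2)}$. By Abel summation, $\sum_{n\leq N}a_n\ind_{G_n}/\sum_{n\leq N}a_n\to\theta_K$. The sites $Y_n$ for which $G_n$ holds are distinct. So, setting $F_n\ceq\{|Y_n|+1>M\sqrt n\}$, we have $\Sigma_K\geq\sum_na_n\ind_{G_n\setminus F_n}$. On $\{\Sigma_K<+\infty\}$, it follows that
\[
\theta_K\,\leq\,\liminf_{N\to+\infty}\frac{\sum_{1\leq n\leq N}a_n\ind_{F_n}}{\sum_{1\leq n\leq N}a_n}\,.
\]
By Fatou's lemma, $\bE[\theta_K;\Sigma_K<+\infty]\leq\sup_{n\geq1}\bP(F_n)$. This tends to $0$ as $M\to+\infty$ by Theorem~\ref{thm:ABDH}, which proves~\eqref{eq:Sigma}.

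Now let $\cM$ be the perfect matching formed by the edges $\{x,x+(1,0,\ldots,0)\}$ with $x_1$ even. Call $f\in\cM$ \emph{shielded} if all the other edges that touch it have conductance at most $K$. This depends only on the conductances outside $\cM$. Let $|f|$ be the larger of the norms of the two ends of $f$, and list as $f_1,f_2,\ldots$ the edges of $\cM$ in the order in which the walk first touches them.

Condition on the conductances outside $\cM$, on $\go_{f_1},\ldots,\go_{f_{i-1}}$, and on the walk $(X_n)$ until it touches $f_i$. Then $\go_{f_i}$ still has its original law. A $K$-tame site belongs to a shielded edge, so $\sum_it(|f_i|)\ind_{\{f_i\text{ shielded}\}}\geq\Sigma_K/2$. By~\eqref{eq:Sigma} and L\'evy's conditional Borel-Cantelli lemma, a.s.\ on $\{\theta_K>0\}$ the walk visits an end $x$ of a shielded edge $f$ with $\go_f>\lambda|f|^{d-2}$. For such a site, $1/g(x,x)\leq\cE(\ind_f)\leq4dK$, and Theorem~\ref{thm:ABDH} gives
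\[
\pi(x)g(0,x)g(x,x)\,\geq\,\lambda/(4dKC_\go)\,.
\]
Since $\theta_K$ does not depend on $\lambda$, we may let $\lambda\to+\infty$.
\end{proof}

\begin{remark}\label{rem:Q3}
For $d\geq5$ one has $2/(d-2)<d/(2d-4)$. Take i.i.d.\ conductances in $L^{2/(d-2)}$ but not in $L^{d/(2d-4)}$. By the Borel-Cantelli lemma, $\pi(x)\geq|x|^{2d-4}$ for infinitely many $x$. By Theorem~\ref{thm:ABDH} and~\eqref{eq:l2}, the series in~\eqref{eq:series} then diverges, although the snake is transient when $\sigma^2<+\infty$.
\end{remark}

\section{Optimality of the moment conditions}\label{sec:sharp}
It is enough to construct stationary environments. Indeed, the moment conditions, as well as the almost sure validity of $\Phi=0$ or of~\eqref{eq:series}, are inherited by almost every ergodic component.

\subsection{Recurrence in high dimension}
Let $d\geq5$, and suppose that~\eqref{eq:cond} fails. We shall superpose periodic patterns at very sparse scales. For conductances $\zeta$, we write $\cE^\zeta$ and $\|\cdot\|_\zeta$ for the corresponding energy and norm.

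\begin{lemma}\label{lem:pattern}
For every $\delta>0$, there exist an integer $L$, positive $L\Z^d$-periodic conductances $\zeta$, a function $\chi:\Z^d\to[0,1]$ vanishing outside $Q\ceq\{0,\ldots,L-1\}^d$, and $\kappa>0$, with the following properties.

$(a)$ One has $\cE^\zeta(\chi)\leq\kappa$.

$(b)$ The sum of $1+\zeta_e^p+\zeta_e^{-q}$ over the edges that touch $Q$ and have $\zeta_e\neq1$ is at most $\delta L^d$. If $p=+\infty$, the term $\zeta_e^p$ is omitted and $\zeta\leq1$. If $q=+\infty$, the term $\zeta_e^{-q}$ is omitted and $\zeta\geq1$.

$(c)$ For every finitely supported $f:\Z^d\to[0,1]$,
\[
L^{-d}\sum_{y\in Q}(1-f(y))^2\,\leq\,\delta\Big(1+\frac{\cE^\zeta(f)}\kappa+\frac{\|f-\chi\|_\zeta^2}{\kappa^2}\Big)\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}.$(i)$]
We apply Lemma~\ref{lem:pattern} repeatedly, obtaining $(L_j,\zeta^j,\chi_j,\kappa_j)$ for $j\geq1$. At step $j$ we take
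\[
\delta_j\,\ceq\,4^{-j}M_j^{-3}(L_1\cdots L_{j-1})^{-d}\,,\qquad\text{where }M_j\ceq\prod_{i<j}\max_e\big(\zeta^i_e\vee(\zeta^i_e)^{-1}\big)\,.
\]
Let $\go^j$ be the translate of $\zeta^j$ by a uniform vector in $\{0,\ldots,L_j-1\}^d$, these vectors being independent. Set $\go\ceq\prod_j\go^j$ and $\go^{\leq j}\ceq\prod_{i\leq j}\go^i$. By $(b)$, $\bbP(\go^j_e\neq1)\leq\delta_j$, so for each edge a.s.\ only finitely many factors differ from one. The environment $\go$ is stationary. By $(b)$, independence and Fatou's lemma, $\bbE\go_e^p\leq\prod_j(1+\delta_j)<+\infty$ if $p<+\infty$, while $\go\leq1$ if $p=+\infty$. Likewise $\go^{-1}\in L^q$.

The pattern $\go^j$ comes with a partition of $\Z^d$ into cubes of side $L_j$. For such a cube $Q$, let $\chi_Q$ be the corresponding translate of $\chi_j$, and let $\lambda\ceq2^{-j}/(M_j\kappa_j)$. Working in the environment $\go^{\leq j}$, let $\eta_Q$ be the unique minimizer of
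\[
\cE(f)+\lambda\|f-\chi_Q\|^2
\]
among the functions that vanish outside $Q$. Truncation at $0$ and $1$ does not increase this functional, so $0\leq\eta_Q\leq1$. Moreover $-\Delta\eta_Q=\lambda(\chi_Q-\eta_Q)$ on $Q$, and $\Delta\eta_Q\geq0$ outside $Q$. The ratio $\go^{\leq j}/\go^j$ lies in $[M_j^{-1},M_j]$. Hence, taking $f=\chi_Q$ and using $(a)$, the minimum is at most $M_j\kappa_j$. It follows that
\begin{equation}\label{eq:smallLap}
\|(\Delta\eta_Q)^-\|^2\,\leq\,\lambda M_j\kappa_j\,=\,2^{-j}\,,
\end{equation}
and also that $\cE^{\go^j}(\eta_Q)\leq M_j^2\kappa_j$ and $\|\eta_Q-\chi_Q\|_{\go^j}^2\leq2^jM_j^3\kappa_j^2$. By $(c)$, the average of $(1-\eta_Q)^2$ over $Q$ is at most $3\cdot2^{-j}$.

Let $Q_j$ be the cube that contains $0$. The construction is translation covariant, so mass transport gives $\bbE[(1-\eta_{Q_j}(0))^2]\leq3\cdot2^{-j}$. Thus $\eta_{Q_j}(0)\to1$ a.s. Finally, the probability that $\go$ and $\go^{\leq j}$ differ on some edge touching $Q_j$ is at most $2dL_j^d\sum_{i>j}\delta_i\leq C4^{-j}$. So a.s., for all large $j$, the bound~\eqref{eq:smallLap} for $Q_j$ also holds in the environment $\go$. Lemma~\ref{lem:test} shows that $\Phi=0$ a.s., and the snake is recurrent.
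\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pattern}]
We check that the left-hand sides in $(b)$ and $(c)$ are negligible as $L\to+\infty$. Unspecified conductances equal one, and the pattern is repeated periodically. By \emph{walls of strength $b$}, we mean that $\zeta_e=L^{-b}$ on the $2dL^{d-1}$ edges that leave $Q$. With walls, we always take $\chi=\ind_Q$ and $\kappa=2dL^{d-1-b}$, so that $(a)$ holds. If $0<b<1/q$, the walls contribute $O(L^{d-1+bq})=o(L^d)$ to $(b)$.
\smallskip

\noindent\emph{The case $p\geq1$.} Here $q<2/(d-2)$. We use only walls, with $(d-2)/2<b<1/q$, so that $\zeta\leq1$ and $\kappa^2=o(L^d)$. Each site has mass at least one, so $\sum_{y\in Q}(1-f(y))^2\leq\|f-\chi\|_\zeta^2$. This gives $(c)$.
\smallskip

\noindent\emph{The case $p<1$.} Fix a small $\theta>0$ with $2\theta p<(1-\theta)(1-p)$, and let $\ell\ceq\lceil L^{1-\theta}\rceil$. Let $r(x)$ be the sup-norm distance from $x$ to the complement of $Q$. The cube $Q'\ceq\{r\geq\ell\}$ satisfies $\#(Q\setminus Q')=o(L^d)$.
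\begin{itemize}
\item If $q<1$, then $2(d-1-1/q)<d/p$. We use walls with $1<b<1/q$ and $2(d-1-b)<d/p$.
\item If $q\geq1$, then $2(d-2)<d/p$, and we also require $2(d-2+\theta)<d/p$. We use no walls, and take $\chi=1\wedge(r/\ell)$. Then $(a)$ holds with $\kappa=CL^{d-2+\theta}$.
\end{itemize}
In both cases $\kappa\leq CL^{d-2+\theta}$, and $\kappa^2=o(L^m)$ for some $m<d/p$. We now raise conductances inside $Q'$. This does not affect $(a)$, since $\chi=1$ on $Q'$.

Let $z$ be the corner of $Q'$ with minimal coordinates. For $y\in Q'$, decrease the last coordinate until it lies in $z_d+\ell\Z$, and call $y'$ the resulting site. Let $\gamma_y$ be the path from $y'$ to $z$ that adjusts the coordinates $1,\ldots,d$ in this order. Let $n(e)\ceq\#\{y\in Q':e\in\gamma_y\}$, and on the edges of $Q'$ set
\[
\zeta_e\,\ceq\,1\vee\big(n(e)L^{2\theta-1}\big)\,.
\]
Finally, add $L^m$ to the conductance of one edge of $Q'$ that contains $z$.

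The last modification contributes $O(L^{mp})=o(L^d)$ to $(b)$. The set $S\ceq\{e:n(e)>0\}$ is contained in $O(L^\theta)$ hyperplanes and one line, so $\#S\leq CL^{d-1+\theta}$. Also $\sum_en(e)\leq dL^{d+1}$. By H\"older's inequality, the remaining contribution to $(b)$ is at most
\[
C\big(L^{d-1+\theta}\big)^{1-p}\big(L^{d+2\theta}\big)^p\,=\,o(L^d)\,.
\]

It remains to check $(c)$. The segment from $y$ to $y'$ has fewer than $\ell$ edges, and each edge lies on at most $\ell$ such segments. The path $\gamma_y$ has at most $dL$ edges. Hence, by the Cauchy-Schwarz inequality,
\[
\sum_{y\in Q'}(f(y)-f(z))^2\,\leq\,2\ell^2\cE^\zeta(f)+2dL\sum_en(e)(\nabla_ef)^2\,\leq\,CL^{2-2\theta}\cE^\zeta(f)\,.
\]
The right-hand side is at most $CL^{d-\theta}\cE^\zeta(f)/\kappa$. Moreover $(1-f(z))^2\leq L^{-m}\|f-\chi\|_\zeta^2$, and $L^{-m}=o(\kappa^{-2})$. The sites of $Q\setminus Q'$ contribute $o(1)$ to the left-hand side of $(c)$, which completes the proof.
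\end{proof}

\subsection{Transience in low dimension}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}.$(ii)$]
Fix $b$ with $3<b<(d-1)/p$. Let $(\cD_k)_{k\geq0}$ be the nested partitions of $\Z^d$ into cubes of side $2^k$ obtained by shifting the dyadic partitions by a uniform vector of $2$-adic integers. Their law is translation invariant. For $Q\in\cD_k$ and $j\geq k$, let $Q^{(j)}$ be the cube of $\cD_j$ that contains $Q$. Let $z(Q)$ be the corner of $Q$ with minimal coordinates. Let $W(Q)$ be the path from $z(Q)$ to $z(Q^{(k+1)})$ that adjusts the coordinates in order; it has at most $d2^k$ edges. Set
\[
\go_e\,\ceq\,1+\sum_{k\geq0}\sum_{Q\in\cD_k}2^{kb}\,\ind_{\{e\in W(Q)\}}\,.
\]
The expected number of $Q\in\cD_k$ with $e\in W(Q)$ is at most $d2^{k(1-d)}$. As $p<1$, we get $\bbE\go_e^p\leq1+d\sum_k2^{k(1-d+bp)}<+\infty$.

For $Q\in\cD_k$, let $\cE_Q(f)\ceq2^{kb}\sum_{e\in W(Q)}(\nabla_ef)^2$. The sum of $\cE_Q(f)$ over all cubes is at most $\cE(f)$. Almost surely, $z(Q^{(j)})$ tends to infinity as $j\to+\infty$, for every $Q$. So if $f$ has finite support, following the paths $W(Q^{(j)})$ one after the other and applying the Cauchy-Schwarz inequality on each of them gives
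\begin{equation}\label{eq:wires}
\max_{W(Q)}|f|\,\leq\,C\sum_{j\geq k}2^{-j(b-1)/2}\,\cE_{Q^{(j)}}(f)^{1/2}\,,\qquad Q\in\cD_k\,.
\end{equation}
Applying this to $g^\gL(x,\cdot)$ and using~\eqref{eq:trunc}, we find that $g^\gL(x,x)\leq h_k\ceq C2^{-k(b-1)}$ for all $x\in W(Q)$ and $Q\in\cD_k$.

Now let $f\ceq g^\gL(0,\cdot)$. Since $f(x)\leq g^\gL(x,x)$, we have $f=f\wedge h_j$ on $W(Q)$ for every $Q\in\cD_j$. By~\eqref{eq:trunc} again, $\sum_{Q\in\cD_j}\cE_Q(f)\leq h_j$. Each cube of $\cD_j$ contains $2^{(j-k)d}$ cubes of $\cD_k$. Therefore~\eqref{eq:wires} and Minkowski's inequality yield
\[
\Big(\sum_{Q\in\cD_k}\max_{W(Q)}f^2\Big)^{1/2}\,\leq\,C\sum_{j\geq k}2^{-j(b-1)}\,2^{(j-k)d/2}\,\leq\,C2^{-k(b-1)}\,,
\]
where we used $b-1>2\geq d/2$. Every site $x$ lies on $W(\{x\})$, and a path of level $k$ adds at most $C2^{k(b+1)}$ to the total mass of its sites. We conclude that
\[
\|f\|^2\,\leq\,C\sum_{k\geq0}2^{k(b+1)}\,2^{-2k(b-1)}\,=\,C\sum_{k\geq0}2^{k(3-b)}\,<\,+\infty\,,
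\]
uniformly in $\gL$. Hence~\eqref{eq:series} holds a.s., and the snake is transient by Lemma~\ref{lem:flux}.$(iii)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDH13}
S.~Andres, M.~T. Barlow, J.-D. Deuschel, and B.~M. Hambly.
\newblock Invariance principle for the random conductance model.
\newblock {\em Probab. Theory Related Fields}, 156:535--580, 2013.

\bibitem{AH21}
S.~Andres and N.~Halberstam.
\newblock Lower Gaussian heat kernel bounds for the random conductance model in a degenerate ergodic environment.
\newblock {\em Stochastic Process. Appl.}, 139:212--228, 2021.

\bibitem{Aur26}
A.~Aurillard.
\newblock Recurrence and capacity of stable branching random walks.
\newblock arXiv:2608.30668, 2026.

\bibitem{BP84}
P.~Baras and M.~Pierre.
\newblock Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires.
\newblock {\em Ann. Inst. Fourier}, 34:185--206, 1984.

\bibitem{BBT16}
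M.~Barlow, K.~Burdzy, and \'A.~Tim\'ar.
\newblock Comparison of quenched and annealed invariance principles for random conductance model.
\newblock {\em Probab. Theory Related Fields}, 164:741--770, 2016.

\bibitem{BD10}
M.~T. Barlow and J.-D. Deuschel.
\newblock Invariance principle for the random conductance model with unbounded conductances.
\newblock {\em Ann. Probab.}, 38:234--276, 2010.

\bibitem{BS20}
P.~Bella and M.~Sch\"affner.
\newblock Quenched invariance principle for random walks among random degenerate conductances.
\newblock {\em Ann. Probab.}, 48:296--316, 2020.

\bibitem{BC12}
I.~Benjamini and N.~Curien.
\newblock Recurrence of the $\mathbb Z^d$-valued infinite snake via unimodularity.
\newblock {\em Electron. Commun. Probab.}, 17:1--10, 2012.

\bibitem{DD05}
T.~Delmotte and J.-D. Deuschel.
\newblock On estimating the derivatives of symmetric diffusions in stationary random environment, with applications to $\nabla\phi$ interface model.
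\newblock {\em Probab. Theory Related Fields}, 133:358--390, 2005.

\bibitem{Dyn91}
E.~B. Dynkin.
\newblock A probabilistic approach to one class of nonlinear differential equations.
\newblock {\em Probab. Theory Related Fields}, 89:89--115, 1991.

\bibitem{FG19}
S.~Faraji and A.~Grigor'yan.
\newblock On biparabolicity of Riemannian manifolds.
\newblock {\em Rev. Mat. Iberoam.}, 35:2025--2034, 2019.

\bibitem{Hed72}
L.~I. Hedberg.
\newblock On certain convolution inequalities.
\newblock {\em Proc. Amer. Math. Soc.}, 36:505--510, 1972.

\bibitem{Kes86}
H.~Kesten.
\newblock Subdiffusive behavior of random walk on a random cluster.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 22:425--487, 1986.

\bibitem{LGL16}
J.-F. Le~Gall and S.~Lin.
\newblock The range of tree-indexed random walk.
\newblock {\em J. Inst. Math. Jussieu}, 15:271--317, 2016.

\bibitem{LSS24}
A.~Legrand, C.~Sabot, and B.~Schapira.
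\newblock Recurrence and transience of the critical random walk snake in random conductances.
\newblock arXiv:2406.17622, 2024.

\bibitem{LP16}
R.~Lyons and Y.~Peres.
\newblock {\em Probability on Trees and Networks}.
\newblock Cambridge University Press, 2016.

\bibitem{MO16}
J.-C. Mourrat and F.~Otto.
\newblock Anchored Nash inequalities and heat kernel bounds for static and dynamic degenerate environments.
\newblock {\em J. Funct. Anal.}, 270:201--228, 2016.

\bibitem{Zhu16}
Q.~Zhu.
\newblock On the critical branching random walk I: Branching capacity and visiting probability.
\newblock arXiv:1611.10324, 2016.

\end{thebibliography}

\end{document}
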